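# A short proof of the Davis–Okun link formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Okun computed the cohomology with group ring coefficients of Salvetti complexes, Bestvina–Brady groups and graph products of infinite groups, up to passing to an associated graded group. We replace their spectral sequence argument by one explicit chain map. This also removes the associated graded, which answers a question of theirs. The same method gives their $L^2$ and weighted $L^2$ formulas. Their group ring formula for graph products needs an omitted hypothesis: we prove it whenever no vertex group is locally finite, and show that it fails without this assumption.

## 1. Results

Let $L$ be a finite simplicial complex with vertex set $S$. Let $\mathcal P$ be its poset of simplices, including $\emptyset$. Write $K$, $K_J$ and $\partial K_J$ for the order complexes of $\mathcal P$, $\mathcal P_{\ge J}$ and $\mathcal P_{>J}$. Thus $\partial K_J$ is the subdivided link of $J$, and $K_J$ is the cone on it. We consider three settings.

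1. $A$ is the Artin group of a Coxeter system $(W,S)$ with nerve $L$, and $X$ is its Salvetti complex. The subgroup generated by $J\subseteq S$ is $A_J$.
2. $L$ is a flag complex and $A$ is its right-angled Artin group. The group $B$ is the kernel of the map $A\to\mathbb Z$ sending each generator to $1$, and $B_J=B\cap A_J$. The space $Z_L$ is the level set at height $1/2$ of the corresponding function $\widetilde X\to\mathbb R$. If $L$ is acyclic, then so is $Z_L$ [BB], and $H_c^*(Z_L)=H^*(B;\mathbb ZB)$.
3. $L$ is a flag complex and $G$ is the graph product of groups $G_s$ over its 1-skeleton. For $J\in\mathcal P$, put $G_J=\prod_{s\in J}G_s$.

**Theorem A.** *Let $H^*$ and $H_J^*$ be given by one of the following rows. In row 3, assume that each $G_s$ contains an infinite finitely generated subgroup.*

| | $H^*$ | $H_J^*$ |
|---|---|---|
| 1 | $H^*(X;\mathbb ZA)$ | $H^{\lvert J\rvert}(A_J;\mathbb ZA)$, in degree $\lvert J\rvert$ |
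| 2 | $H_c^*(Z_L)$ | $\mathbb Z[B_J\backslash B]$, in degree $\lvert J\rvert-1$; zero if $J=\emptyset$ |
| 3 | $H^*(G;\mathbb ZG)$ | $H^*(G_J;\mathbb ZG)$ |

*Then, as abelian groups,*

$$H^n\cong\bigoplus_{J\in\mathcal P}\ \bigoplus_{i+j=n}H^i(K_J,\partial K_J;H_J^j).\tag{1}$$

*Moreover, for the Davis–Okun filtration (defined in §2), there are isomorphisms of right modules over the group ring*

$$\operatorname{Gr}^iH^{i+j}\cong\bigoplus_{J\in\mathcal P}H^i(K_J,\partial K_J;H_J^j).\tag{2}$$

In rows 1 and 2 the groups $H_J^j$ are free abelian, so the summands equal $H^i(K_J,\partial K_J)\otimes H_J^j$.

Write $b^i$, $b^i_{(2)}$ and $b^i_{\mathbf q}$ for ordinary, $L^2$ and weighted $L^2$-Betti numbers. We use the convention $0\cdot\infty=0$.

**Theorem B.** *In the three settings, with arbitrary infinite groups $G_s$ in the third,*

$$b^n_{(2)}(\widetilde X;A)=b^n(K_\emptyset,\partial K_\emptyset),\qquad b^n_{(2)}(Z_L;B)=\sum_{s\in S}b^n(K_s,\partial K_s),$$

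$$b^n_{(2)}(G)=\sum_{J\in\mathcal P}\sum_{i+j=n}b^i(K_J,\partial K_J)\,b^j_{(2)}(G_J).$$

**Theorem C.** *Let $V$ be the graph product over $L$ of nontrivial finitely generated Coxeter groups $V_s$. Let $\mathbf q$ be a positive multiparameter for $V$, and let $V_s(\mathbf q)$ be the sum of the growth series of $V_s$.*

*(a) If every $V_s(\mathbf q)$ is infinite, then*

$$b^n_{\mathbf q}(V)=\sum_{J\in\mathcal P}\sum_{i+j=n}b^i(K_J,\partial K_J)\,b^j_{\mathbf q}(V_J).$$

*(b) If every $V_s(\mathbf q)$ is finite, then $b^n_{\mathbf q}(V)=b^n_{\mathbf p}(W)$. Here $W$ is the right-angled Coxeter group of $L$, and $p_s=V_s(\mathbf q)-1$.*

### Previous work

Jensen and Meier [JM] proved row 1 for right-angled Artin groups. Davis and Leary [DL] proved the first formula of Theorem B. Formula (2) and the remaining parts of Theorems B and C are the main results of Davis and Okun [DO, Theorems 4.1, 4.3–4.6, 7.2, 7.7]. We refer throughout to the arXiv version of [DO]. Its formulas for finite vertex groups come from earlier papers and are not reproved here.

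Davis and Okun form the Mayer–Vietoris spectral sequence of a poset of spaces and decompose its $E_2$ page. They argue that it degenerates by induction on the poset, using a case analysis of higher differentials and three auxiliary spectral sequences. Graph products need a further induction with relative Künneth formulas. Later papers, such as [MS] and [FHL], quote this spectral sequence. I know of no other proof of the general formulas.

### What is new

- **A simpler proof.** We keep the double complex of [DO] and write down a quasi-isomorphism into it from a complex that visibly computes the answer. The proof of Theorem A (§§2–3) uses no spectral sequence and no Künneth formula. Its only substantial outside input is the theory of spherical Artin groups, which [DO] also uses.
- **A stronger conclusion.** The introduction of [DO] asks whether $\operatorname{Gr}$ can be dropped if one only wants isomorphisms of abelian groups. Formula (1) shows that it can.
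- **A necessary correction.** Row 3 is stated in [DO] for all infinite groups $G_s$, but it is false in that generality. For every countably infinite locally finite group $F$, it fails for $F\times(F*F)$; see §6. Our hypothesis excludes only locally finite groups. It imposes no finite generation, countability or homological finiteness on the $G_s$.

Lemma 1 is a cochain analogue of the Wedge Lemma of Ziegler and Živaljević [ZŽ]. Its application to products parallels the splitting of polyhedral products with null-homotopic inclusions in [BBCG].

## 2. The splitting lemma

In this section $\mathcal P$ may be any finite poset. Let $C$ be a cochain complex of right $R$-modules. Suppose that, as a graded module,

$$C=\bigoplus_{J\in\mathcal P}C_J,\qquad\text{with}\quad dC_I\subseteq\bigoplus_{J\ge I}C_J.$$

We say that elements of $C_J$ have *type* $J$. Let $C(J)$ be the quotient complex $C/\bigoplus_{I\not\le J}C_I$. Then $C_J$ is a subcomplex of $C(J)$.

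The main example is the cellular cochain complex $C^*(Y;M)$ with local coefficients. Here each cell of $Y$ has a type in $\mathcal P$, and the cells of type $\le J$ form a subcomplex $Y_J$. With $Y_{<J}=\bigcup_{I<J}Y_I$, we have

$$C(J)=C^*(Y_J;M),\qquad C_J=C^*(Y_J,Y_{<J};M).$$

Identify each simplex $\sigma$ of $K$ with its dual basis cochain. In $C^*(K)\otimes C$, the terms $\sigma\otimes C_I$ with $I\not\le\min\sigma$ span a subcomplex. The quotient is

$$\widehat C=\bigoplus_{\sigma}\sigma\otimes C(\min\sigma).$$

In the main example, this is the cochain complex of $\bigcup_JK_J\times Y_J$.

The map $C\to\widehat C$, $c\mapsto1\otimes c$, is a quasi-isomorphism. To see this, filter both sides by type, using a linear extension of $\mathcal P$. The maps on successive quotients are $C_I\to C^*(K_I)\otimes C_I$. These are homotopy equivalences because each $K_I$ is a cone, so the five lemma applies.

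Let $F^p\widehat C$ be the subcomplex where $\dim\sigma\ge p$. The images of $H^*(F^p\widehat C)$ in $H^*(\widehat C)=H^*(C)$ form the *Davis–Okun filtration*.

**Lemma 1.** *Suppose that for every $J$,*

$$H^*(C_J)\longrightarrow H^*(C(J))\quad\text{is a split surjection of abelian groups.}\tag{S}$$

*Put $H^*=H^*(C)$ and $H_J^*=H^*(C(J))$. Then (1) holds as abelian groups, and (2) holds as $R$-modules.*

*Proof.* Regard $H_J^*$ as a complex with zero differential. Choose a two-term free resolution of each abelian group $H_J^j$. Their sum is a complex $E_J$ with a quasi-isomorphism $\varepsilon_J:E_J\to H_J^*$.

A splitting in (S) is induced by a chain map $\varphi_J:E_J\to C_J$. Indeed, send the free generators to cocycles representing the required classes. Each basis relation then gives a coboundary; send it to a cochain with that coboundary. The composite $E_J\to C_J\subseteq C(J)$ induces the same isomorphism on cohomology as $\varepsilon_J$.

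The complex $D_J=C^*(K_J,\partial K_J)$ has as basis the simplices $\sigma$ with $\min\sigma=J$. Consider

$$\widehat C\ \xleftarrow{\ \Phi=\bigoplus1\otimes\varphi_J\ }\ \bigoplus_JD_J\otimes E_J\ \xrightarrow{\ \bigoplus1\otimes\varepsilon_J\ }\ \bigoplus_JD_J\otimes H_J^*.$$

The key point is that $\Phi$ is a chain map. Let $\min\sigma=J$. The cofaces $\tau$ of $\sigma$ with $\min\tau=J$ give the differential of $D_J$. Those with $\min\tau<J$ contribute nothing, because $C_J$ maps to zero in $C(\min\tau)$.

Filter all three complexes by $\dim\sigma$. On $F^p/F^{p+1}$, each arrow is a direct sum of quasi-isomorphisms, one for each $p$-simplex. By the five lemma, both arrows are quasi-isomorphisms on every $F^p$. The cohomology of the right-hand complex is the right side of (1), filtered by $i\ge p$. This proves (1), and proves (2) as abelian groups.

It remains to check that (2) is $R$-linear. Let $z=\sum\sigma\otimes z_\sigma$ be a cocycle in $F^p\widehat C$. Write $z=\Phi(e)+dy$, with $e$ and $y$ in $F^p$ and $e$ a cocycle. For $\dim\sigma=p$ this gives $\varepsilon_{\min\sigma}(e_\sigma)=[z_\sigma]$. Hence (2) sends the class of $z$ to the class of $\sum_{\dim\sigma=p}\sigma\otimes[z_\sigma]$. This rule is $R$-linear. ∎

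## 3. Proof of Theorem A

We verify (S) in each setting.

### Artin groups

The complex $X$ has one cell of dimension $|J|$ for each $J\in\mathcal P$. Give this cell type $J$. Then $X_J$ is the Salvetti complex of the spherical Artin group $A_J$. We use the following known facts.

- $X_J$ is aspherical [De], and $A_J$ embeds in $A$ [vdL].
- $H^*(A_J;\mathbb ZA_J)$ is free abelian and concentrated in degree $|J|$. See [Sq] and [Be], or apply [DJLO, Theorem 1] to the pure Artin group, which has finite index.

Since $X_J$ is finite, $H^*(X_J;\mathbb ZA)$ is a direct sum of copies of $H^*(A_J;\mathbb ZA_J)$. It restricts to zero on $X_{<J}$, which has dimension less than $|J|$. So the map in (S) is onto. It splits because its target is free abelian.

### Bestvina–Brady groups

Here $X$ is the union of the coordinate tori $(\mathbb R/\mathbb Z)^J$ for $J\in\mathcal P$. Put

$$Y=Z_L/B=\Big\{x\in X:\sum_s x_s=\tfrac12\Big\}.$$

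Then $H^*(Y;\mathbb ZB)=H_c^*(Z_L)$. The open cube $(0,1)^J$ meets $Y$ in cells of dimension $|J|-1$. Give these cells type $J$.

The space $Y_\emptyset$ is empty. For $J\ne\emptyset$, the space $Y_J$ is a torus of dimension $|J|-1$ with fundamental group $B_J$. By Poincaré duality, $H^*(Y_J;\mathbb ZB)$ is $\mathbb Z[B_J\backslash B]$, concentrated in degree $|J|-1$. Since $Y_{<J}$ has smaller dimension, (S) follows as before.

### Graph products

Let $BG_s$ be the bar construction, with one $n$-cell for each element of $G_s^n$. Put

$$Y_J=\prod_{s\in J}BG_s,\qquad Y=\bigcup_{J\in\mathcal P}Y_J\subseteq\prod_{s\in S}BG_s,$$

where unused coordinates are at the base point. The type of a product cell is the set of coordinates in which it has positive dimension.

It is standard that $Y$ is a $K(G,1)$. This is clear if $L$ is a simplex. Otherwise, choose nonadjacent vertices $s,t$. Then $Y$ is the union of the corresponding spaces for $S-s$ and $S-t$. They meet in the space for $S-\{s,t\}$, which is a retract of both. Now use induction and Whitehead's theorem on gluing aspherical spaces along a $\pi_1$-injective aspherical subspace [Br, II.7].

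Let $M$ be a $G$-module. Then $C(J)=C^*(Y_J;M)$ is graded by $\mathbb N^J$. In multidegree $(n_s)$ it consists of all functions $\prod_{s\in J}G_s^{n_s}\to M$. Its differential is the signed sum of the commuting bar differentials $d_s$.

**Lemma 2.** *Let $Q$ be the total complex of an $\mathbb N^J$-graded group with commuting differentials $d_s$, $s\in J$. Suppose that each $d_s$, as a map from $s$-degree $0$ to $s$-degree $1$, has an additive left inverse $h_s$ that preserves the other degrees and commutes with the other differentials. Then the identity of $Q$ is homotopic to a chain map with values in the part where all degrees are positive.*

*Proof.* Extend $h_s$ by zero to the other $s$-degrees, and give it the same sign as $d_s$ in the total complex. It then anticommutes with $d_t$ for $t\ne s$. Hence

$$P_s:=1-dh_s-h_sd=1-d_sh_s-h_sd_s.$$

This chain map is homotopic to the identity, preserves multidegrees, and vanishes in $s$-degree $0$. Take the composite of the $P_s$. ∎

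For $Q=C(J)$, the resulting chain map takes values in $C_J$, so it induces a splitting in (S). Applying $h_s$ with the other variables held fixed, we have reduced (S) to the following statement about one factor.

> **(H)** For $s\in J$, the map $\delta:M\to C^1(G_s;M)$ given by $(\delta m)(g)=gm-m$ has an additive left inverse that commutes with $G_{J-s}$.

We prove (H) for $M=\mathbb ZG$ by summing along rays to infinity. Since $M$ is free over $\mathbb ZG_J$, it is the module of finitely supported functions $G_s\to N$ for some $G_{J-s}$-module $N$. Here $G_s$ acts by translation and $G_{J-s}$ acts on values.

Let $g_1,\dots,g_k$ generate an infinite subgroup of $G_s$. Form the graph with vertex set $G_s$ and an edge $(i,x)$ from $x$ to $g_i^{-1}x$ for each $i$ and $x$. It is locally finite, and all its components are infinite.

Fix a base vertex in each component. For each vertex $x$, choose a ray $r_x$ starting at $x$ whose distance from the base vertex is as large as possible. (A ray is an infinite injective edge path; one exists by König's lemma.) Removing a ball about the base vertex from a component leaves finitely many pieces. So all but finitely many vertices $x$ of that component lie in an infinite piece, and for these $r_x$ misses the ball. Therefore *each edge lies on only finitely many of the rays $r_x$*.

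A cochain $f\in C^1(G_s;M)$ defines a finitely supported $N$-valued 1-cochain on this graph, by $\bar f(i,x)=f(g_i)(x)$. Put

$$(hf)(x)=-\sum_{e\in r_x}\bar f(e),$$

with edges oriented along the ray. By the property of the rays, $hf$ is finitely supported. The map $h$ is additive and commutes with $G_{J-s}$. If $f=\delta m$, then $\bar f(i,x)=m(g_i^{-1}x)-m(x)$, and the sum telescopes to give $hf=m$.

This proves (H) and completes the proof of Theorem A. ∎

The argument used only that $M$ is free over each $\mathbb ZG_J$. It therefore also applies to $M=\mathbb Z\overline G$ for any quotient $\overline G$ of $G$ into which every $G_J$ injects, as in [DO, Theorem 4.8].

## 4. Proof of Theorem B

We change the coefficients to the algebra $\mathcal U$ of operators affiliated with a finite von Neumann algebra. We use the following standard facts; see [Lü, Chapters 6 and 8], [Th, §3] and [Ne].

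- The ring $\mathcal U$ is von Neumann regular. Hence a finite complex of finitely generated projective $\mathcal U$-modules is the direct sum of its cohomology and a contractible complex.
- Dimension over $\mathcal U$ is additive, and is positive on nonzero projective modules. Extension of scalars along a trace-preserving inclusion is exact and preserves dimension.
- If $\Lambda\le\Gamma$ and $Z$ is a free $\Lambda$-complex, then $\dim H^n(Z/\Lambda;\mathcal U(\Gamma))=b^n_{(2)}(Z;\Lambda)$. No finiteness is needed, since dualizing $\mathcal U$-modules is exact and preserves dimension [Th, Theorem 3.1 and Corollary 3.4].
- The algebra $\mathcal U$ is a complete topological algebra for convergence in measure. In particular, $\sum_ne_nx_n$ converges for any mutually orthogonal projections $e_n$ and any $x_n\in\mathcal U$.

It suffices to verify (S) for the three spaces of §3 with coefficients in $\mathcal U$, and then take dimensions in (2).

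For $J\ne\emptyset$ the group $A_J$ has infinite centre, and for $|J|\ge2$ so does $B_J$. Their $L^2$-Betti numbers therefore vanish [Lü, Theorem 7.2], so $H^*(C(J))=0$. For each remaining $J$, we have $C_J=C(J)$. This complex is zero for $J=\emptyset$ in setting 2, and otherwise is $\mathcal U$ in degree $0$. Thus (S) holds, and the first two formulas follow.

For graph products, we verify (H) with $M=\mathcal U(G)$. Choose distinct elements $g_1,g_2,\dots$ of $G_s$. Let $\rho_n$ be the support projection of

$$\Delta_n=\sum_{i\le n}(g_i-1)^*(g_i-1),$$

and put $\rho_0=0$. Multiplying $\Delta_n$ by its partial inverse gives

$$\rho_n=\sum_{i\le n}u_{ni}(g_i-1)\qquad\text{with }u_{ni}\in\mathcal U(G_s).$$

The kernel of $\rho_n$ consists of the vectors fixed by $g_1,\dots,g_n$. No nonzero $\ell^2$ function is invariant under an infinite subgroup, so the $\rho_n$ increase to $1$. Define

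$$hf=\sum_{n\ge1}(\rho_n-\rho_{n-1})\sum_{i\le n}u_{ni}f(g_i).$$

Then $h\delta m=\sum_n(\rho_n-\rho_{n-1})\rho_nm=m$. Also, $h$ commutes with $G_{J-s}$ because $\mathcal U(G_s)$ does. ∎

## 5. Proof of Theorem C

We recall the definitions from [Dy] and [DDJO]. The Hecke algebra of a Coxeter system $(V,T)$ has a basis $\{e_v\}_{v\in V}$, and its trace is the coefficient of $e_1$. Let $\mathcal U$ be the algebra affiliated with its von Neumann completion. If $I\subseteq T$ and the growth series of $\langle I\rangle$ converges at $\mathbf q$, there is a projection

$$a_I=\frac1{\langle I\rangle(\mathbf q)}\sum_{v\in\langle I\rangle}e_v.$$

The numbers $b^n_{\mathbf q}(V)$ are the dimensions of the cohomology of the Davis chamber, where a cell with stabilizer $\langle I\rangle$ has coefficients $a_I\mathcal U$. The coefficient maps are inclusions. One may use either the simplicial or the cubical structure on the chamber. The cubes are the intervals $[I,I']$ of spherical subsets of $T$. Such a cube has dimension $|I'-I|$ and stabilizer $\langle I\rangle$.

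Now let $V$ be the graph product of the Coxeter systems $(V_s,T_s)$, and let $C$ be its cubical cochain complex. Give $[I,I']$ the type $\{s:I'\cap T_s\ne\emptyset\}$. Then $C(J)$ is the complex of $V_J$ with scalars extended to $\mathcal U$, so $\dim H^j(C(J))=b^j_{\mathbf q}(V_J)$.

The chamber of $V_J$ is the product of the chambers of its factors. Thus $C(J)$ is graded by $\mathbb N^J$, and its part with all degrees positive lies in $C_J$. Let $Q_s$ be the complex of $V_s$ over its own algebra $\mathcal U_s$. A $\mathcal U_s$-linear map between terms of $Q_s$ is a matrix over $\mathcal U_s$. Since $\mathcal U_s$ and $\mathcal U_t$ commute for distinct $s,t\in J$, such a matrix acts on the $s$-coordinate of $C(J)$ and commutes with the maps acting on the other coordinates.

**(a)** If $V_s(\mathbf q)=\infty$, nonzero constant functions are not square summable for the weighted norm, so $H^0(Q_s)=0$. By regularity, the first differential of $Q_s$ has a $\mathcal U_s$-linear left inverse. Lemma 2 gives (S). Take dimensions in (2).

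**(b)** If $V_s(\mathbf q)<\infty$, Dymara's theorem says that the cohomology of $Q_s$ consists only of the constant 0-cochains $a_{T_s}\mathcal U_s$. See [Dy], or [DDJO, Theorem 10.3] for multiparameters.

Put $\alpha_J=\prod_{s\in J}a_{T_s}$. Contracting one coordinate at a time shows that the inclusion of constants $\alpha_J\mathcal U\to C(J)$ is a homotopy equivalence. Filtering by $\dim\sigma$, we see that the subcomplex

$$\bigoplus_\sigma\sigma\otimes\alpha_{\min\sigma}\mathcal U\ \subseteq\ \widehat C\tag{3}$$

has the same cohomology as $\widehat C$, and hence as $C$.

The Hecke algebra of $(W,\mathbf p)$ is presented by projections $a_s=(1+e_s)/(1+p_s)$ that commute along the edges of $L$. So $a_s\mapsto a_{T_s}$ defines a $*$-homomorphism into the von Neumann algebra of $(V,\mathbf q)$. It sends $a_J$ to $\alpha_J$, and $e_s$ to $\sum_{1\ne v\in V_s}e_v$.

Let $w=s_1\cdots s_n\ne1$ be a reduced expression in $W$, and let $1\ne v_i\in V_{s_i}$. By the normal form for graph products [Gr], lengths add in $v_1\cdots v_n$. So $e_{v_1}\cdots e_{v_n}=e_{v_1\cdots v_n}$ has trace zero, and hence so does the image of $e_w$.

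The homomorphism therefore preserves traces and extends to an embedding of von Neumann algebras. Extension of scalars along it turns the simplicial cochain complex defining $b^*_{\mathbf p}(W)$ into (3). This proves (b). ∎

## 6. Why the hypotheses are needed

**Proposition.** *Let $F$ be a countably infinite locally finite group. Let $L$ be the path with consecutive vertices $a,b,c$, and let all three vertex groups be copies of $F$. Then $H^1(G;\mathbb ZG)=0$, but the right side of (1) is nonzero for $n=1$. In particular, (2) fails for every filtration.*

*Proof.* We have $G=G_b\times(G_a*G_c)$. Let $f:G\to\mathbb ZG$ be a 1-cocycle. For $g\in G_b$ and $y\in G_a*G_c$, the relation $gy=yg$ gives

$$(g-1)f(y)=(y-1)f(g).\tag{4}$$

Choose $x\in G_a*G_c$ of infinite order. By (4), the image of $f(x)$ in $\mathbb ZG/(x-1)\mathbb ZG=\mathbb Z[\langle x\rangle\backslash G]$ is $G_b$-invariant. This image is zero, because the infinite group $G_b$ acts freely on $\langle x\rangle\backslash G$. After subtracting a coboundary, we may assume $f(x)=0$.

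Now (4) shows that $f(g)$ is $x$-invariant, hence zero, for every $g\in G_b$. Using (4) again, every $f(y)$ is $G_b$-invariant, hence zero. So $H^1(G;\mathbb ZG)=0$.

The maximal simplex $\{a,b\}$ contributes $H^1(P;\mathbb ZG)$ to the right side of (1), where $P=G_a\times G_b$. Write $P$ as a strictly increasing union of finite subgroups $P_1<P_2<\cdots$, and let $N_k$ be the sum of the elements of $P_k$. Then

$$f(g)=\sum_k(g-1)N_k$$

is a finite sum for each $g\in P$, and defines a cocycle.

Suppose that $f=\delta m$ with $m\in\mathbb ZG$. Then $m-N_1-\cdots-N_{k-1}$ is $P_k$-invariant. Comparing coefficients gives $m(g)=m(1)-(k-1)$ for all $g\in P_k-P_{k-1}$. This contradicts the finite support of $m$. Hence $H^1(P;\mathbb ZG)\ne0$. ∎

**Remark.** Condition (Z) of [DO, Lemma 2.2] asks only that the map in (S) be onto. This is equivalent to (S) when the groups $H_J^j$ are free abelian, or when $C$ is a complex of vector spaces. In the generality of Lemma 1, surjectivity is not enough.

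For an example, let $N$ be a triangulation of $\mathbb{RP}^2$, and let $L$ be its suspension, with poles $a,b$. Take $Y_a=\mathbb{RP}^2$ and $Y_b=D^2$, meeting in the circle $Y_\emptyset=\mathbb{RP}^1=\partial D^2$. For $I=\emptyset,\{a\},\{b\}$ and a nonempty simplex $\tau$ of $N$, let $Y_{I\cup\tau}$ be the contractible join $Y_I*\tau$. Use integral cochains relative to a point of the circle.

Every map in (S) is then onto. The union of these spaces is $(Y_a\cup Y_b)*N\simeq\Sigma^3\mathbb{RP}^2$, which has $H^4=0$. But the right side of (1) for $n=4$ contains $H^2(K_a,\partial K_a;\mathbb Z/2)=\mathbb Z/2$.
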